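\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\nrm}[1]{\Vert#1\Vert}
\newcommand{\brk}[1]{\langle#1\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\sL}{\mathsf L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\uS}{\underline S}
\newcommand{\vt}{\vartheta}
\newcommand{\Str}{\mathrm{Str}}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1.}}

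\begin{document}
\title[Energy dispersed Yang--Mills waves]{Energy dispersed Yang--Mills waves in the caloric gauge. A short proof of the a-priori bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oh and Tataru proved that caloric gauge solutions of the $(4+1)$-dimensional Yang--Mills equation with small energy dispersion are bounded in the scattering norm $S^1$, whatever their energy. We give a short proof of this theorem in its original form. After conjugation by the free flow, the nonperturbative part of the connection is a skew-adjoint potential with $\dot H^{-1/2}$ regularity in time. An ordered product of unitary operators removes it, without any smallness assumption. The induction on energy is replaced by a discrete Gronwall inequality in the frequency variable.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This article concerns the large data a-priori estimate for the energy critical hyperbolic Yang--Mills equation due to Oh and Tataru \cite[Theorem~1.20]{OT2}. That estimate is the central result of \cite{OT2}, and the main gauge-dependent step in their proof of the Threshold Theorem. Our aim is to prove the same statement by a much shorter argument.

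No result of \cite{OT2} is used. Like that paper, we start from the properties of the caloric gauge established in \cite{OT1}. Beyond these we rely on standard facts about the function spaces and on the Keel--Tao theorem. All multilinear and parametrix estimates for the wave equation are proved here.

\subsection{The Yang--Mills equation on $\R^{1+4}$}
Fix a compact Lie group, and an invariant inner product on its Lie algebra $\mathfrak g$. Thus $ad(X)=[X,\cdot\,]$ is antisymmetric for $X\in\mathfrak g$. A $\mathfrak g$-valued $1$-form $A=(A_0,A_x)$ has curvature $F_{\alpha\beta}=\partial_\alpha A_\beta-\partial_\beta A_\alpha+[A_\alpha,A_\beta]$. With $\Box=-\partial_t^2+\Delta$, the Yang--Mills equation $\mathbf D^\alpha F_{\alpha\beta}=0$ reads
\begin{equation}\label{ym}
\Box A_\beta=\partial_\beta\partial^\alpha A_\alpha+[A^\alpha,\partial_\beta A_\alpha]-2[A^\alpha,\partial_\alpha A_\beta]-[\partial^\alpha A_\alpha,A_\beta]-[A^\alpha,[A_\alpha,A_\beta]].
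\end{equation}
The energy $\sum_{\alpha<\beta}\nrm{F_{\alpha\beta}(t)}_{L^2}^2$ is conserved and scale invariant.

\subsection{Caloric connections}
A connection in $\dot H^1(\R^4)$ is \emph{caloric} if its Yang--Mills heat flow $\partial_sA_m=\mathbf D^lF_{lm}$ is global, tends to zero as $s\to\infty$, and has finite \emph{caloric size} $\cQ=\int_0^\infty\nrm{F(s)}_{L^3}^3ds$. By a \emph{caloric wave} on an interval $I$ we mean a solution of \eqref{ym} with $(A,\partial_tA)\in C(I;\dot H^1\times L^2)$ such that every $A_x(t)$ is caloric. We call it \emph{regular} if $\partial_{t,x}A\in C(I;H^1)$.

\subsection{The main results}
The norm $S^1$ is that of \cite{OT2}; see Section~\ref{s:spaces}.

\begin{theorem}[{\cite[Theorem~1.20]{OT2}}]\label{t:main}
There are non-increasing functions $\epsilon(\cE,\cQ),T(\cE,\cQ)>0$ and a non-decreasing function $M(\cE,\cQ)$ with the following property. Let $A$ be a regular caloric wave on $I$, with energy at most $\cE$ and caloric size at most $\cQ$ at all times. If, for some $m\in\mathbb Z$,
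\begin{equation}\label{ed}
\sup_{k\ge m}2^{-2k}\nrm{P_kF}_{L^\infty(I\times\R^4)}\le\epsilon,\qquad |I|\le2^{-m}T,
\end{equation}
then $\nrm{A_x}_{S^1[I]}\le M$.
\end{theorem}

As in \cite{OT2}, one deduces a bound on intervals of any length.

\begin{theorem}[{\cite[Theorem~1.16]{OT2}}]\label{t:ed}
Let $A$ be a regular caloric wave on $I$, with energy at most $\cE$ and initial caloric size at most $\cQ$. If $\epsilon=\sup_{k\in\mathbb Z}2^{-2k}\nrm{P_kF}_{L^\infty(I\times\R^4)}$ is small enough in terms of $\cE$ and $\cQ$, then $\nrm{A_x}_{S^1[I]}\ls_{\cE,\cQ}1$ and $\sup_I\cQ(A(t))\ls_{\cE,\cQ}\epsilon^{1/2}$.
\end{theorem}

\begin{remark}\label{r:rough}
Regularity serves only to ensure that every time has a neighborhood on which the $S^1$ norm is $O_{\cE,\cQ}(1)$. The rough solutions considered in \cite{OT2} come with this property, so both theorems cover them as well. We do not revisit the construction of those solutions, their dependence on the data, or the passage to the temporal gauge.
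\end{remark}

The original proof has two long components, and we replace both of them.

The first is a parametrix for the paradifferential covariant wave operator, in the line of \cite{RT,KS,KST,KT}. Its symbol is built up along the spatial frequencies of $A$. Here we order the pieces of $A$ by their \emph{frequency along the free flow}. A piece at frequency $2^h$, at an angle $\theta$ to the direction of propagation, oscillates along the flow at frequency $2^j=2^h\theta^2$. As an operator on $L^2_x$, its size in $L^2_t$ is $\theta^{3/2}2^{h/2}=\theta^{1/2}2^{j/2}$. We are thus dealing with an ordinary differential equation whose potential is skew-adjoint and of class $\dot H^{-1/2}$. A product of exponentials conjugates it to one with an $L^1$ potential (Lemma~\ref{l:ode}). This product is exactly unitary, and its modulation bounds and conjugation error take a few lines. These lines take the place of most of \cite[Sections~10--11]{OT2}.

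The second is an induction on energy, following \cite{ST,OT}, in which $A$ is compared with the wave generated by its heat flow regularization. We work with one solution throughout. Each dyadic energy is almost conserved, and the number of time intervals needed to control frequency $2^k$ grows only \emph{linearly} with a divisible norm of the lower frequencies. Gronwall's inequality in $k$ then concludes the proof. No difference estimates are needed, and neither is the wave equation for the heat flow of $A$.

Many ingredients come from earlier work. The spaces are due to Tataru \cite{Tat}, Tao \cite{Tao} and Krieger--Sterbenz--Tataru \cite{KST}, and include the improved Strichartz bounds of Klainerman--Tataru \cite{KlT}. The two null structures were found by Klainerman--Machedon \cite{KM} and Machedon--Sterbenz \cite{MS}. Our treatment of them streamlines \cite{KST}, and uses an $L^pL^2$ high modulation norm as in \cite{OT}. Gauge transformations defined as ordered products go back to \cite{Tao}, and Lemma~\ref{l:ode} is close in spirit to the work of Da Lio--Rivi\`ere \cite{DR} on antisymmetric potentials. The frequency gap, divisibility and almost conservation of energy are taken from \cite{ST,OT,OT2}. Working upward in frequency is also a feature of the concentration compactness arguments in \cite{KSch,KL}.

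\subsection{Overview of the paper}
Sections~\ref{s:not} and \ref{s:cal} fix notation and quote what we need from \cite{OT1}. The rest of the paper has two layers.
\begin{itemize}
\item {\bf Sections~\ref{s:est}--\ref{s:main}.} We state the linear and multilinear estimates and deduce the theorems from them. Section~\ref{s:str} derives a paradifferential half-wave equation, and Section~\ref{s:ind} carries out the induction on frequency.
\item {\bf Sections~\ref{s:multi}--\ref{s:map}.} We prove the multilinear estimates, construct the renormalization operator, and establish its dispersive properties.
\end{itemize}

\section{Notation and conventions}\label{s:not}

We write $\nabla=\partial_{t,x}$, $D=-i\partial_x$, $R_l=D_l/|D|$, $R_0=1$ and $\sL=\partial_t-i|D|$. The Leray projection is $\bP$, and $\chi_J$ is the indicator of a time interval $J$. A translation invariant operator is \emph{disposable} if its kernel has mass $O(1)$.

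The projections $P_k$ and $Q_j$ localize smoothly to $|\xi|\approx2^k$ and $||\tau|-|\xi||\approx2^j$, and $Q^\pm$ restricts to $\pm\tau>0$. At frequency $2^k$, the multipliers $P^\omega_\theta$ form a smooth partition into sectors of angle $\theta$ with axes $\omega$. The $P_\cC$ form a smooth partition into radially oriented boxes of size $\mu\times\nu^3$, where $\nu\le\mu\le2^k$. A tilde denotes a slightly larger cutoff. Set
\[
\nrm{w}_{q;\mu,\nu}=\Big\Vert\Big(\sum_\cC\nrm{P_\cC w(t)}_{L^\infty}^2\Big)^{\frac12}\Big\Vert_{L^q_t},\qquad
\nrm{w}_{q,\theta}=\big\Vert\sup_\omega\nrm{P^\omega_\theta w(t)}_{L^\infty}\big\Vert_{L^q_t}.
\]
The operators $Q_j$ and $Q_{<j}$ are bounded on $L^qL^2$. If $\nu^22^{-k}\ls2^j\ll2^k$, then their symbols, restricted to a box, are bump functions adapted to two parallelepipeds. The corresponding kernels obey $\nrm{K(t)}_{L^1}\ls2^j\brk{2^jt}^{-2}$. In this range they are therefore disposable on each box, and bounded for the two norms above (with $\nu=2^k\theta$ for the second). We will stop modulation decompositions at a \emph{top level} $j_*$. This means that $Q_{j_*}$ stands for $Q_{\ge j_*}$, and that $Q_{\le j}=1$ for $j\ge j_*$. Throughout, $C_*$ is a large absolute constant.

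The \emph{interaction picture} of a function $u(t)$ is $e^{-it|D|}u(t)$. That of a family $U(t)$ of operators on $L^2$ is $e^{-it|D|}U(t)e^{it|D|}$. We let $\Pi_j$, $\Pi_{<j}$ be the Littlewood--Paley projections in $t$, with real kernels, applied in the interaction picture. On functions, $\Pi_j$ localizes to $|\tau-|\xi||\approx2^j$. The operator norm on $L^2$ is denoted by $\cL$.

A \emph{frequency envelope} is a sequence with $0\le c_k\le2^{\delta_1|k-k'|}c_{k'}$. We fix an exponent $p<2$ close to $2$, and then, in this order, small absolute constants $\delta_0,\gamma,\delta_1,\delta_2$. The norm $\Str$ is the supremum of the norms $L^q\dot W^{\frac1q+\frac4r-2,r}$ over $\delta_0\le\frac1q\le\frac12-\delta_0$ and $\frac2q+\frac3r\le\frac32-\delta_0$.

\section{Properties of the caloric gauge}\label{s:cal}

Let $\bQ$ denote any constant multiple of the bilinear operator with symbol $\frac{|\xi|^2-|\eta|^2}{|\xi|^2+|\eta|^2}$. The numerator equals $(\xi+\eta)\cdot(\xi-\eta)$, so
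\begin{equation}\label{Q}
2^{\max(k_1,k_2)-k_0}P_{k_0}\bQ(P_{k_1}\cdot,P_{k_2}\cdot)\quad\text{is disposable.}
\end{equation}
The following facts come from the parabolic theory in \cite{OT1}; see in particular Propositions~7.7, 7.27, 8.9 and Theorem~9.1 there.

\begin{theorem}[\cite{OT1}]\label{t:cal}
Let $A$ be a caloric wave on $I$ with energy at most $\cE$ and caloric size at most $\cQ$. Then $\cQ(A(t))$ is continuous, and the following hold with constants depending on $\cE$ and $\cQ$.
\begin{enumerate}
\item At each time $\nrm{\nabla A_x}_{L^2}\ls1$. If $c,f$ are envelopes with $\nrm{P_k\nabla A_x}_{L^2}\le c_k$ and $\nrm{P_kF}_{L^\infty}\le2^{2k}f_k$, then the heat flow of $A_x$ satisfies, for $s\ge0$,
\[
\nrm{P_k\nabla A_x(s)}_{L^2}\ls\brk{2^{2k}s}^{-10}c_k,\qquad
\nrm{P_k\nabla A_x(s)}_{L^\infty}\ls2^{2k}\brk{2^{2k}s}^{-10}f_k^{1/2}.
\]
\item We have
\begin{gather*}
\partial^lA_l=\bQ(A_x,A_x)+r_1,\qquad \Delta A_0=[A^l,\partial_tA_l]+\bQ(A_x,\partial_tA_x)+|D|r_2,\\
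\Delta\partial_tA_0=\bQ(\partial_tA_x,\partial_tA_x)+\Delta r_3,
\end{gather*}
where $\nrm{P_kr_n}_{L^2}\ls c_k^3$ at each time. If $d$ is an envelope with $\nrm{P_k\nabla A_x}_{\Str[I]}\le d_k$, then $\nrm{P_kr_n}_{L^1\dot H^1\cap L^2\dot H^{1/2}[I]}\ls_{\nrm d_{\ell^2}}d_k^3$.
\end{enumerate}
\end{theorem}

\section{Function spaces and summary of estimates}\label{s:est}

\subsection{Function spaces}\label{s:spaces}
We use the norm of \cite{OT2}:
\[
\nrm\phi_{S^1}=\nrm{\nabla\phi}_S+\nrm{\Box\phi}_{L^2\dot H^{-1/2}},\qquad\nrm u_S^2=\sum_k\nrm{P_ku}_{S_k}^2,
\]
\[
\nrm u_{S_k}=\nrm u_{S^{str}_k}+\sup_j2^{\frac j2}\nrm{Q_ju}_{L^2L^2}+2^{-\frac{3k}{10}}\nrm u_{L^{10/3}_xL^2_t}+\nrm u_{S^{ang}_k}.
\]
Here $S^{str}_k$ is the supremum of $2^{(\frac1q+\frac4r-2)k}\nrm u_{L^qL^r}$ over the admissible pairs $q\ge2$, $\frac2q+\frac3r\le\frac32$, and
\begin{align*}
\nrm u_{S^{ang}_k}^2&=\sup_{\theta=2^\ell<1}\ \sum_\omega\ \sup_{\mu,\ 2^k\theta^2\le\nu\le2^k\theta}\ \sum_\cC\nrm{P_\cC P^\omega_\theta Q_{<k+2\ell}u}_{S[\cC]}^2,\\
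\nrm u_{S[\cC]}&=\nrm u_{S_k^{str}}+(2^k\mu\nu)^{-\frac12}\nrm u_{L^2L^\infty}+2^{-k}\nrm u_{NE}+\nu^{-\frac32}\sum_\pm\nrm{Q^\pm u}_{PW_\pm}.
\end{align*}
The whole-sector terms listed separately in \cite{OT2} are dominated by the case $\mu=2^k$, $\nu=2^k\theta$. To define the last two norms, let $L^q_{\omega'}L^r$ be the mixed norm for the foliation by the hyperplanes $t+\omega'\cdot x=\mathrm{const}$. Then $\nrm u_{NE}$ is the supremum over $\omega'$ of the $L^\infty_{\omega'}L^2$ norms of the tangential derivatives of $u$. The norm $\nrm u_{PW_\pm}$ is the infimum of $\int\nrm{u^{\omega'}}_{L^2_{\pm\omega'}L^\infty}d\omega'$ over all representations $u=\int_{|\omega'-\omega|\ls\theta}u^{\omega'}d\omega'$. Norms on compact intervals are defined by restriction, and on other intervals by exhaustion.

We use the standard bounds
\begin{equation}\label{S0}
\begin{gathered}
\nrm{\chi_Ju}_S\ls\nrm u_S,\qquad \nrm{Q_ju}_S\ls2^{\frac j2}\nrm{Q_ju}_{L^2L^2},\\
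\nrm\phi_{S^1[J]}\ls\nrm{\nabla\phi(t_0)}_{L^2}+\nrm{\Box\phi}_{L^1L^2\cap L^2\dot H^{-1/2}[J]};
\end{gathered}
\end{equation}
see \cite{KST} and \cite[Proposition~3.3]{OT}. These rest on the bounds for free waves, which for the present version of $S$ are the case $O=1$ of Lemma~\ref{l:disp}. For $w$ at frequency $2^k$,
\begin{equation}\label{box}
\nrm w_{2;\mu,\nu}\ls(2^k\mu\nu)^{\frac12}\min\{\nrm w_S,\nrm w_{L^2\dot H^{1/2}}\}.
\end{equation}
Indeed, $S^{ang}_k$ controls the modulations below $\nu^22^{-k}$, and Bernstein's inequality does the rest. We need two auxiliary norms at frequency $2^k$, one for waves and one for elliptic components:
\[
\nrm w_{\uS}=\nrm w_S+\sup_{j\le k-C_*}2^{j-k+\frac kp}\nrm{Q_{\ge j}w}_{L^pL^2},\qquad
\nrm w_Y=\nrm w_{L^2\dot H^{1/2}}+\nrm w_{L^p\dot H^{1/p}}.
\]

For half-waves we set
\[
\nrm u_X=\nrm u_{L^\infty L^2}+\sup_j2^{\frac j2}\nrm{\Pi_ju}_{L^2L^2},\qquad \nrm u_{X^b_1}=\sum_j2^{bj}\nrm{\Pi_ju}_{L^2L^2},
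\]
\[
S^+=S\cap X,\qquad N=L^1L^2+X_1^{-1/2},\qquad\nrm v_\sharp=\nrm v_{L^\infty L^2}+\nrm{\sL v}_N.
\]
Then $X$ pairs with $N$, and $\nrm{Q_jf}_N\ls2^{-j/2}\nrm{Q_jf}_{L^2L^2}$. Duhamel's formula and Fourier inversion in $t$ give
\begin{equation}\label{sup}
v=\int m_\iota(t)e^{it|D|}f_\iota\,d\iota,\qquad\int\nrm{f_\iota}_{L^2}d\iota\ls\nrm{v(t_0)}_{L^2}+\nrm{\sL v}_N,
\end{equation}
where each $m_\iota$ is a character or the indicator of a half-line. In particular the right side controls $\nrm v_X$ and $\nrm v_\sharp$. Defining $\nrm U_X$ for operator families in the same way, with $\cL$ in place of $L^2_x$, we have
\begin{equation}\label{alg}
\begin{gathered}
\nrm{Uu}_X\ls\nrm U_X\nrm u_X,\qquad\nrm{Uf}_N\ls\nrm U_X\nrm f_N,\\
\nrm{(\Pi_jU)u}_N\ls2^{-\frac j2}\nrm{\Pi_jU}_{L^2\cL}\nrm u_X.
\end{gathered}
\end{equation}
The first bound holds because, in the interaction picture, the $X$ norm is equivalent to $\nrm u_{L^\infty}+\sup_s|s|^{-1/2}\nrm{u(\cdot+s)-u}_{L^2}$. For the other two, consider a factor at time frequency $2^j$, and split the factor in $X$ at frequency $2^{j-5}$. Its low part yields an $L^2L^2$ term at time frequency $2^j$, and its high part yields an $L^1L^2$ term.

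\subsection{Estimates for the nonlinearities}
Below, $w_n$ has frequency $2^{k_n}$ and bounded support in time, the output has frequency $2^{k_0}$, and $\lambda=2^{k_{\max}-k_{\min}}$. For $k_1\le k_2$, we call the interaction \emph{high-high} if $k_1>k_0+10$, and \emph{low-high} otherwise. We write
\[
\cG=2^{-k_1}P_{k_0}\mathcal O(w_1,w_2),\qquad
\cN=2^{-k_{\min}-k_2}\big(\cG(\partial_lw_1,\partial_mw_2)-\cG(\partial_mw_1,\partial_lw_2)\big),
\]
where $\mathcal O$ is any disposable operator in $x$. Thus $\cG$ models $[A,\nabla A]$ when $w_n=P_{k_n}\nabla A$. If $a$ is divergence free, the identities of \cite{KM} read
\[
[a^l,\partial_l\phi]=\sum_{l,m}\big([\partial_m\Delta^{-1}\partial_ma_l,\partial_l\phi]-[\partial_l\Delta^{-1}\partial_ma_l,\partial_m\phi]\big),
\]
\[
\bP_m[\phi,\partial_x\psi]=\Delta^{-1}\partial^l\big([\partial_l\phi,\partial_m\psi]-[\partial_m\phi,\partial_l\psi]\big).
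\]
Hence, for dyadic inputs with $a$ at frequency $2^{k'}$, and up to finite sums,
\begin{equation}\label{null}
P_{k_0}[a^l,\partial_l\phi]=2^{k_{\min}-k'}\cN,\qquad P_{k_0}\bP[\phi,\partial_x\psi]=2^{k_{\min}-k_0}\cN,
\end{equation}
where the $w_n$ are obtained by applying $|D|$ to the two factors.

\begin{proposition}\label{p:prod}
We have
\begin{align}
\nrm\cG_{L^r\dot H^{1/r-1}}&\ls\lambda^{-\gamma}\nrm{w_1}_\Str\nrm{w_2}_\Str,&&r=p,2,\label{A1}\\
\Big\Vert P_{k_0}\prod_{n=1}^32^{-k_n}w_n\Big\Vert_{L^r\dot H^{1/r-1}}&\ls\lambda^{-\gamma}\prod_{n=1}^3\nrm{w_n}_\Str,&&r=1,p,2,\label{A2}\\
\nrm{P_{k_0}(w_1w_2)}_{L^1L^2}&\ls2^{k_{\min}+\frac{k_2}2}\nrm{w_1}_{L^2L^2}\nrm{w_2}_{S+Y},&&\text{for all }k_1,k_2,\label{A3}\\
2^{-2k_0}\nrm\cG_{L^1L^\infty}&\ls\nrm{w_1}_{S+Y}\nrm{w_2}_{S+Y}.\label{A4}
\end{align}
The last bound improves by $\lambda^{-1/2}$ in the low-high case, or if a factor is measured in $Y$.
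\end{proposition}

\begin{proposition}\label{p:null}
If $\nrm{w_n}_S\le1$, then $\nrm\cN_N\ls\lambda^{1/2}$ in the low-high case and $\nrm\cN_N\ls\lambda^{-1/2}$ in the high-high case. If $\nrm{w_n}_{\uS}\le1$ and $\nrm{w_n}_\Str\le\varepsilon$, then $\nrm\cN_N\ls\lambda^C\varepsilon^\gamma$.
\end{proposition}

\subsection{Estimates for the paradifferential operator}
Fix $k$, and a real cutoff $\chi(\xi)$ to $|\xi|\approx2^k$ which equals $1$ for $2^{k-10}\le|\xi|\le2^{k+10}$. A low frequency $1$-form $B$ acts on $\mathfrak g\otimes\mathbb C$-valued half-waves through
\[
V[B]=\chi(D)\Big(\tfrac12\big(ad(B^l)R_l+R_l\,ad(B^l)\big)-ad(B_0)\Big)\chi(D).
\]
This operator is skew-adjoint when $B$ is $\mathfrak g$-valued. Let $B$ have frequency $2^h$, with $h<k-C_*$, and take the top level to be $h-C_*$. Telescoping $\Pi_{<j}V[Q_{<j}B]$ in $j$ yields
\begin{equation}\label{split}
V[B]=\sum_{j\in\mathbb Z}\Pi_jV[Q_{\le j}B]+\sum_{j\le h-C_*}\cR_j[B],\qquad\cR_j[B]=\Pi_{<j}V[Q_jB].
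\end{equation}
We call these the \emph{oscillatory} and the \emph{resonant} parts. In the next two statements, $j\le h-C_*$ and $\theta=2^{(j-h)/2}$.

\begin{proposition}\label{p:op}
If $B=Q_{\le j}B'$ for some $B'$, and $B_x$ is divergence free, then for $q=1,2$,
\[
\nrm{\Pi_jV[B]}_{L^q\cL}+\nrm{\Pi_{<j}V[B]}_{L^q\cL}\ls\theta\nrm{B_x}_{q,\theta}+\nrm{B_0}_{q,\theta}.
\]
The same holds if $B=Q_jB'$.
\end{proposition}

The resonant part sees $B$ only away from the cone, so it is determined by the source in the equation for $B$. For a $1$-form $G$ at frequency $2^h$, set
\[
\cR_j\brk{G_0,G_x}=\cR_j[\Delta^{-1}G_0,\Box^{-1}\bP G_x].
\]

\begin{proposition}\label{p:res}
Let $k_0=h$.
\begin{enumerate}
\item $\nrm{\cR_j\brk{0,G_x}}_{L^1\cL}\ls\theta^{1/2}\nrm{G_x}_{L^1L^2}$ and $\nrm{\cR_j\brk G}_{L^1\cL}\ls\theta^{-1}2^{-2h}\nrm G_{L^1L^\infty}$.
\item In the low-high case,
\[
\nrm{\cR_j\brk{0,\cN}}_{L^1\cL}\ls(\theta/\lambda)^\gamma\nrm{w_1}_{\uS}\nrm{w_2}_S,\qquad
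\nrm{\cR_j\brk{0,\cG}}_{L^1\cL}\ls(\theta/\lambda)^\gamma\nrm{w_1}_Y\nrm{w_2}_S.
\]
\item In the high-high case, $\nrm{\cR_j\brk{\cG,\cN}}_{L^1\cL}\ls\theta^{1/2}\nrm{w_1}_S\nrm{w_2}_S$.
\item Let $k_1,k_2>h+10$ and $G_\alpha=2^{-k_1}\mathrm{Re}\,P_h[w_1,R_\alpha w_2]$ for $\alpha=0,\dots,4$. Then
\[
\nrm{\cR_j\brk Gu}_{L^1L^2}\ls\theta^\gamma\big(\lambda^{-\gamma}+2^{\gamma(h-k)}\big)\nrm{w_1}_S\nrm{w_2}_{S^+}\nrm u_{S^+}.
\]
\end{enumerate}
\end{proposition}

The oscillatory part is handled by the following theorem, in which $K$ need not be small.

\begin{theorem}\label{t:lin}
There is an absolute constant $\delta>0$ with the following property. Let $k=0$ and let $V^\flat=\sum\Pi_jV[B_{j,h}]$ be a finite sum over pairs with $h<-C_*$ and $|j-h|\le\delta|h|$. Assume that each $B_{j,h}$ is $\mathfrak g$-valued, has frequency $2^h$, and satisfies
\begin{equation}\label{hyp}
\nrm{\Pi_jV[B_{j,h}]}_{L^2\cL}\le2^{\frac j2-\frac{|j-h|}8}\beta_h,\qquad\nrm{B_{j,h}}_{L^2L^\infty}\le2^{\frac h2+2|j-h|}\beta_h,
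\end{equation}
where $\nrm\beta_{\ell^2}\le K$. Then for $u=P_0u'$ on a compact interval $J\ni t_0$,
\[
\nrm u_{S^+[J]}\le C(K)\big(\nrm{u(t_0)}_{L^2}+\nrm{(\sL-V^\flat)u}_{N[J]}\big).
\]
\end{theorem}

\section{Structure of energy dispersed caloric waves}\label{s:str}

In this section and the next, $A$ satisfies the hypotheses of Theorem~\ref{t:main} on a compact interval $I\ni t_0$, with $m=0$ and $T=\epsilon$. We also assume that
\begin{equation}\label{boot}
\nrm{A_x}_{S^1[I]}\le M'
\end{equation}
for some $M'\ge1$. By $o(1)$ we denote quantities that tend to zero with $\epsilon$, uniformly for fixed $\cE,\cQ,M'$. We use the frequency gap $\kappa=\lfloor\log\log\epsilon^{-1}\rfloor$, so that $2^{C\kappa}\epsilon^c=o(1)$ for all $C,c>0$. In this section, implicit constants may depend on $\cE,\cQ,M'$. Define the envelope
\[
c_k=\sum_{k'}2^{-\delta_1|k-k'|}\Big(\nrm{P_{k'}\nabla A_x(t_0)}_{L^2}+\frac1{M'}\nrm{P_{k'}A_x}_{S^1[I]}\Big).
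\]
Then $\nrm{P_kA_x}_{S^1[I]}\le M'c_k$, while $\nrm c_{\ell^2}\le K_0$ with $K_0=K_0(\cE,\cQ)$ \emph{independent of $M'$}. Set
\[
a=\bP A_x,\quad a^\perp=A_x-a,\quad g=(A_0,a^\perp),\quad u=\partial_ta+i|D|a,\quad d_k=\min(c_k,\epsilon^{\delta_2}).
\]
We write $a_k$, $g_k$, $u_k$ for the dyadic pieces. Note that $\sL u=-\Box a$, and hence $\nrm{u_k}_{S^+[I]}\ls c_k$.

\subsection{Elliptic components and high modulations}
\begin{lemma}\label{l:ell}
On $I$ we have, for $r=p,2$,
\[
\nrm{P_k\nabla A}_{L^\infty L^2}\ls c_k,\quad\nrm{P_k\nabla A}_\Str\ls d_k,\quad\nrm{\nabla g_k}_Y+\nrm{P_k\Box A_x}_{L^r\dot H^{1/r-1}}\ls d_k^2.
\]
\end{lemma}

\begin{proof}
We begin with the $\Str$ bound for $A_x$. If $2^k\le\epsilon^{-1/2}$, it follows from H\"older's inequality in time, since $|I|\le\epsilon$. Otherwise we apply Theorem~\ref{t:cal}(1) with $f_k=\epsilon+C\min(1,2^{-\delta_1k})$, and interpolate the resulting $L^\infty$ bound with $S^{str}_k$.

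By \eqref{Q} and Theorem~\ref{t:cal}(2), the quadratic parts of $\Delta a^\perp$, $\Delta A_0$ and $|D|\partial_tA_0$ are sums of terms $\cG$. Thus \eqref{A1} gives the $Y$ bounds for $\partial_xa^\perp$ and $\nabla A_0$. Bernstein's inequality gives $\nrm\cG_{\dot H^{-1}}\ls\lambda^{-1}\nrm{w_1}_{L^2}\nrm{w_2}_{L^2}$, so $\nrm{P_k\nabla A_0}_{L^\infty L^2}\ls c_k^2$. Interpolation yields the $\Str$ bound for $A_0$, after decreasing $\delta_2$. Finally we apply \eqref{A1} and \eqref{A2} to \eqref{ym}, and to the Gauss law
\[
\partial_t\partial^lA_l=\Delta A_0-\partial^l[A_0,A_l]-[A^l,F_{0l}].
\]
This bounds $\Box A_x$ and $\partial_ta^\perp$.
\end{proof}

For $J\subset I$, the distribution $\sL(\chi_Ju_k)$ equals $-\chi_J\Box a_k$ plus two Dirac masses in time. In the interaction picture, $\Pi_{\ge j}\sL^{-1}$ is convolution with a kernel of size $O(\brk{2^jt}^{-2})$. Hence for small $\epsilon$, with an absolute constant $C$,
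\begin{equation}\label{uS}
\nrm{\chi_Ju_k}_{\uS\cap S^+}\le C\big(\nrm{u_k}_{S^+[J]}+c_k\big).
\end{equation}
The $\uS$ bound passes to $\chi_J\nabla a_k$.

Next we apply $\bP$ to \eqref{ym}, and claim that
\begin{equation}\label{a-eq}
\Box a=\bP[a^l,\partial_xa_l]-2\bP[a^l,\partial_la]-2\bP\!\!\sum_{k_1<k_2-10}\!\![g^\alpha_{k_1},\partial_\alpha a_{k_2}]+G',\qquad\nrm{P_kG'}_{L^1L^2}\ls d_k^2c_k.
\end{equation}
The cubic terms are covered by \eqref{A2}. Each quadratic term of $G'$ contains a factor $g$ which either carries the derivative or has the higher frequency, up to a constant. Here we use that in $\bP[A^\alpha,\partial_xA_\alpha]$ the derivative may be moved to either factor. Placing this factor in $L^2L^2$, we get the claim from \eqref{A3}, with decay $\lambda^{-1/2}$. The same estimate gives
\begin{equation}\label{lh}
\nrm\cG_{L^1L^2}\ls\lambda^{1/2}\nrm{w_1}_Y\nrm{w_2}_S\quad\text{in the low-high case.}
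\end{equation}

\subsection{The paradifferential formulation}
\begin{lemma}\label{l:para}
Let $V_k=V[P_{<k-\kappa}A]$. Then
\[
\nrm{(\sL-V_k)u_k}_{N[I]}\le o(1)c_k,
\]
and $\sup_I\nrm{u_k(t)}_{L^2}\le2c_k$ for small $\epsilon$.
\end{lemma}

\begin{proof}
The second bound follows from the first by the energy identity, since $V_k$ is skew-adjoint and $X$ pairs with $N$. For the first, extend all inputs by zero outside $I$.

\step{Step 1: Perturbative interactions} Apply $P_k$ to \eqref{a-eq}, and set aside the term
\begin{equation}\label{pd}
2P_k\bP[P_{<k-\kappa}A^\alpha,\partial_\alpha a].
\end{equation}
The remaining terms with $\lambda\ls2^\kappa$ contribute $O(2^{C\kappa}\epsilon^{\gamma\delta_2}c_k)$, by \eqref{lh}, \eqref{uS} and the last part of Proposition~\ref{p:null}. The other remaining terms are null forms which, by \eqref{null} and Proposition~\ref{p:null}, decay like $\lambda^{-1/2}$. They contribute $O(2^{-\kappa/4}c_k)$.

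\step{Step 2: Commutators} Commuting a smooth multiplier at frequency $2^k$ with $P_hA$ replaces $P_hA$ by an average of translates of $2^{-k}\partial_xP_hA$. This preserves the divergence free condition on $a_h$ and gains $\lambda^{-1}=2^{h-k}$. By Proposition~\ref{p:null} and \eqref{lh}, such commutators contribute $O(2^{-\kappa/2}c_k)$. With $B=P_{<k-\kappa}A$, we may therefore replace \eqref{pd} by
\[
2[B^\alpha,\partial_\alpha a_k]=\big([B^l,R_lu_k]-[B_0,u_k]\big)+\text{complex conjugate}.
\]
The expression in parentheses differs from $V_ku_k$ by one more commutator. For the contribution of $a_h$ this is a commutator with $|D|^{-1}$, because $D_l\,ad(a^l_h)=ad(a_h^l)D_l$. So the null structure persists.

\step{Step 3: The conjugate term} Rescale to $k=0$. We must estimate products $Bw$, where $B=\chi_IP_hA$ and $w=\chi_I\overline{R_\alpha u_0}$. Let $B'$ be the part of $B$ with $|\tau|\ll1$, and let $w'$ be the part of $w$ with $|\tau+|\xi||\ll1$. We have $\nrm{B'}_{L^2L^\infty}\ls2^{h/2}$ and $\nrm{w-w'}_{L^2L^2}\ls c_0$. So $B'(w-w')$ is $O(2^{h/2}c_0)$ in $L^1L^2$. The product $B'w'$ has the same size in $L^2L^2$, and is supported where $|\tau-|\xi||\gtrsim1$.

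Each of $\partial_t(\chi_Ig_h)$ and $2^{-h}\sL(\chi_Iu_h)$ is $O(2^{-h/2})$ in $L^2L^2$, up to two Dirac masses in time whose coefficients are $O(2^h)$ in $L^\infty$. The inverses of $\partial_t$ and $\sL$ are disposable on the Fourier support of $B-B'$. Therefore
\[
B-B'=O_{L^2L^2}(2^{-h/2})+O_{L^1L^\infty}(2^h),
\]
and \eqref{A3} gives $\nrm{(B-B')w}_{L^1L^2}\ls2^{h/2}c_0$. Summing over $h<-\kappa$ completes the proof.
\end{proof}

\section{Induction on frequency}\label{s:ind}

From now on, implicit constants are absolute. We use the divisible norms
\[
b_h(J)=2^{-\frac{3h}2}\nrm{u_h}_{L^2L^\infty[J]}\ls\nrm{u_h}_{S^+[J]}.
\]

\subsection{A bound on subintervals}
\begin{proposition}\label{p:loc}
There are $C_0$ and $\varepsilon_0>0$, depending only on $\cE$ and $\cQ$, such that the following holds when $\epsilon$ is small in terms of $\cE,\cQ,M'$. For every $k$ and every compact interval $J\subset I$,
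\[
\sum_{h<k}b_h(J)^2\le\varepsilon_0^2\quad\Longrightarrow\quad\nrm{u_k}_{S^+[J]}\le C_0c_k.
\]
\end{proposition}

\begin{proof}
For very negative $k$, the operator $V_k$ is small in $L^1\cL[I]$. The conclusion then follows from Lemma~\ref{l:para} and Theorem~\ref{t:lin} with $V^\flat=0$. We argue by induction on $k$, and rescale so that $k=0$. The hypothesis on $J$ is inherited by smaller $k$. So by \eqref{uS},
\begin{equation}\label{ih}
\nrm{\chi_Ju_h}_{\uS\cap S^+}\ls C_0c_h\quad(h<0),\qquad\nrm{\chi_Ju_h}_{\uS\cap S^+}\ls M'c_h\quad(h\ge0).
\end{equation}
Let $A_0^{hh}$ be the sum of the high-high terms in $\chi_J\Delta^{-1}[a^l,\partial_ta_l]$. Extend $a$ outside $J$ by free waves, and set $B=(A_0^{hh},a)$. On $J$ we have $A=B+\tilde B$, where $\tilde B=(A_0-A_0^{hh},a^\perp)$. We apply \eqref{split} to $P_hB$ for each $h<-\kappa$.

\step{Step 1: $\tilde B$ and the resonant part} We claim that together they have $S^+[J]\to L^1L^2[J]$ norm
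\begin{equation}\label{rho}
\ls2^{-\gamma n_0/2}C_0^2K_0^2+2^{Cn_0}\varepsilon_0^2+o(1)
\end{equation}
for any $n_0\ge1$. Expand $\tilde B$ by Theorem~\ref{t:cal}(2), and estimate it in $L^1L^\infty$. By \eqref{Q} and \eqref{A4}, all its quadratic terms decay like $\lambda^{-1/2}$. The resonant terms are
\[
\cR_j\brk{\Delta P_hA_0^{hh},\chi_JP_h\Box a},
\]
which we expand by \eqref{a-eq}. We pair $\Delta A_0^{hh}$ with the high-high part of $\bP[a^l,\partial_xa_l]$. Since $\partial_\alpha a=\mathrm{Re}\,R_\alpha u$, Proposition~\ref{p:res}(4) applies to this pair. The high-high part of $[a^l,\partial_la]$ has an extra factor $\lambda^{-1}$ by \eqref{null}, and falls under Proposition~\ref{p:res}(3). The other terms fall under (1) and (2).

The terms containing $g$, $G'$ or $r_n$ sum to $O_{\cE,\cQ,M'}(\sum_hd_h^2c_h)=o(1)$. The contribution of the summand $2^{\gamma h}$ in (4) is also $o(1)$, as $h<-\kappa$.

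What is left is bilinear in $a_{k_1}$ and $a_{k_2}$. Let $n$ be the diameter of the set of indices $\{j,h,k_1,k_2\}$, with $j$ omitted for $\tilde B$. Each term is bounded by $2^{-\gamma n/2}$ times the product of two norms in \eqref{ih}. After decreasing $\gamma$, this decay also absorbs the $O(n^3)$ choices of indices for given $k_1$ and $n$. If $\max(k_1,k_2)\ge0$, then $n>\kappa$, and these terms sum to $o(1)$. Among the others, those with $n>n_0$ give the first term in \eqref{rho}. For $n\le n_0$ we use instead the bound $2^{Cn}b_{k_1}(J)b_{k_2}(J)$, which follows from H\"older's inequality and the second estimate in Proposition~\ref{p:res}(1). This proves \eqref{rho}.

\step{Step 2: The oscillatory part} Outside $J$, the wave $a_h$ is free, with data of size at most $2c_h$ by Lemma~\ref{l:para}. Treating $J$ and its complement separately, we obtain from \eqref{box}, for $\theta\le1$,
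\[
2^{-\frac h2}\nrm{a_h}_{2,\theta}\ls\theta^{\frac12}c_h+\min\{\theta^{\frac12}C_0c_h,b_h(J)\}\le\theta^{\frac14}\beta_h,\qquad\beta_h:=c_h+(C_0c_hb_h(J))^{\frac12}.
\]
Also $2^{-h/2}\nrm{P_hA_0^{hh}}_{2,\theta}\le o(1)\theta^{3/2}c_h$, by \eqref{A1} and Bernstein's inequality.

It follows that $B_{j,h}=Q_{\le j}P_hB$ satisfies \eqref{hyp} for all $j$, up to an absolute constant. For $j\le h-C_*$ the first bound is Proposition~\ref{p:op}, and the second follows by summing over $O(\theta^{-3})$ sectors. For larger $j$, both follow from the case $\theta=1$. If $C_0\varepsilon_0\le1$, then the $\ell^2$ norm in \eqref{hyp} is at most $K=C(K_0+1)$, which does not depend on $C_0$.

By \eqref{alg}, the terms with $|j-h|>\delta|h|$ have total $X\to N$ norm $\ls K\sum_{h<-\kappa}2^{-\delta|h|/8}=o(1)$. The remaining series converges in $L^2\cL$, so its tails are arbitrarily small in $L^1\cL[J]$. We are left with a finite sum $V^\flat$ as in Theorem~\ref{t:lin}.

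\step{Step 3: Conclusion} Theorem~\ref{t:lin} and Lemma~\ref{l:para} give
\[
\nrm{u_0}_{S^+[J]}\le C(K)\big(3c_0+\rho\nrm{u_0}_{S^+[J]}\big),
\]
where $\rho$ obeys \eqref{rho}. The left side is finite by \eqref{boot}. Take $C_0=6C(K)$. Then choose $n_0$, then $\varepsilon_0$, and finally $\epsilon$, so that $C(K)\rho\le\frac12$.
\end{proof}

\subsection{The Gronwall argument}
\begin{proposition}\label{p:boot}
There is $M=M(\cE,\cQ)$ such that, for every $M'$ and all sufficiently small $\epsilon$ depending on $\cE,\cQ,M'$, the bound \eqref{boot} implies $\nrm{A_x}_{S^1[I]}\le M$.
\end{proposition}

\begin{proof}
Let $y_k=1+\varepsilon_0^{-2}\sum_{h<k}b_h(I)^2$. By \eqref{boot}, $y_k\to1$ as $k\to-\infty$. Since $b_h(J)^2$ is an integral over $J$, we can divide $I$ into at most $y_k$ intervals to which Proposition~\ref{p:loc} applies. Summing over them gives
\[
b_k(I)^2\ls y_kC_0^2c_k^2,\qquad\nrm{\chi_Iu_k}_S\ls y_kC_0c_k.
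\]
The first inequality says that $y_{k+1}\le(1+CC_0^2\varepsilon_0^{-2}c_k^2)y_k$. Hence
\[
y_k\le\exp(CC_0^2\varepsilon_0^{-2}K_0^2)\qquad\text{for all }k.
\]
The second now bounds $\nrm{\chi_I\nabla a}_S$ in terms of $\cE$ and $\cQ$. Extending $a$ by free waves and using Lemma~\ref{l:ell} for $\Box a$, we get $\nrm a_{S^1[I]}\ls_{\cE,\cQ}1$.

Finally, extend $a_k^\perp$ by free waves, truncated smoothly at distance $2^{-k}$ from $I$. By \eqref{S0} and Lemma~\ref{l:ell},
\[
\nrm{a_k^\perp}_{S^1}\ls\nrm{\nabla a_k^\perp}_{L^2\dot H^{1/2}}+\nrm{\Box a_k^\perp}_{L^2\dot H^{-1/2}}\ls o(1)c_k+\sum_{t\in\partial I}\nrm{\nabla a^\perp_k(t)}_{L^2}.
\]
The square sum is $O_{\cE,\cQ}(1)$ by Theorem~\ref{t:cal}(1).
\end{proof}

\section{Proof of the main results}\label{s:main}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We may assume that $m=0$ and that $I$ is compact. For a regular wave, \eqref{ym} gives $\Box A_x\in L^\infty(I;L^2\cap\dot H^{-1})$. By \eqref{S0}, $I$ is therefore a finite union of consecutive intervals $J_1,J_2,\dots$ with $\nrm{A_x}_{S^1[J_n]}\le M_*(\cE,\cQ)$. Let $M$ be as in Proposition~\ref{p:boot}, and set $M'=C(M+M_*)$. If the $S^1$ norm on $J_1\cup\dots\cup J_{n-1}$ is at most $M$, then by \eqref{S0} the norm on $J_1\cup\dots\cup J_n$ is at most $M'$. Proposition~\ref{p:boot} improves this to $M$, and the theorem follows by induction on $n$. The hypotheses weaken as $\cE$ and $\cQ$ increase, so $\epsilon$, $T$ and $M$ may be taken monotone.
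\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ed}]
Consider a time with $\cQ(A(t))\le\cQ+1$. Theorem~\ref{t:cal}(1), interpolation and Sobolev embedding give, for $s\approx2^{-2n}$,
\[
\nrm{F_{lm}(s)}_{L^3}\ls_{\cE,\cQ}\nrm{\partial_xA_x(s)}_{L^3}\ls_{\cE,\cQ}2^{\frac{2n}3}c_n^{\frac23}\epsilon^{\frac16},
\]
where $c$ is a minimal envelope for $\nabla A_x(t)$. Hence $\cQ(A(t))\ls_{\cE,\cQ}\epsilon^{1/2}$. By continuity this holds on all of $I$. On any compact subinterval, Theorem~\ref{t:main} now applies with $m$ sufficiently negative.
\end{proof}

\section{Multilinear estimates}\label{s:multi}

\subsection{Estimates without null structure}
\begin{proof}[Proof of Proposition~\ref{p:prod}]
Consider \eqref{A1} with $r=2$. In the low-high case, put $w_1$ in $L^{8/3}L^{10}$ and $w_2$ in $L^8L^{5/2}$; this gains $\lambda^{-9/40}$. In the high-high case, put both in $L^4L^{25/8}$ and apply Bernstein's inequality to the output; this gains $\lambda^{-3/50}$. These pairs lie in the interior of the admissible range. So the argument also works for $r=p$, if $p$ is close enough to $2$.

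For \eqref{A2}, place the factors in $L^{3r}L^q$ with $\frac1{3r}+\frac4q=1$, which is again an interior pair. With Bernstein's inequality on the output, this gives the bound without decay. To obtain decay, lower $q$ slightly for the highest frequency input. Compensate by raising it for the lowest frequency input, or in Bernstein's inequality if the output frequency is the lowest.

For \eqref{A3} and \eqref{A4}, decompose into cubes of side $\mu=2^{k_{\min}}$. Orthogonality gives
\begin{equation}\label{cubes}
\nrm{P_{k_0}(w_1w_2)}_{L^1L^2}\ls\nrm{w_1}_{L^qL^2}\nrm{w_2}_{q';\mu,\mu},
\end{equation}
and \eqref{A3} follows from \eqref{box}. In the high-high case, Cauchy--Schwarz over pairs of opposite cubes gives
\[
\nrm{P_{k_0}(w_1w_2)}_{L^1L^\infty}\ls\nrm{w_1}_{2;\mu,\mu}\nrm{w_2}_{2;\mu,\mu}.
\]
This proves \eqref{A4}. For a factor in $Y$, Bernstein's inequality improves \eqref{box} by $\lambda^{-1}$. In the low-high case we simply use $L^2L^\infty$ twice.
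\end{proof}

\subsection{Null form estimates}\label{ss:null}
Normalize $k_{\min}=0$ and $\nrm{w_n}_S\le1$, and take the top level to be $-C_*$. Sorting by the largest modulation gives $\cN=\sum_{j\le-C_*}(\cN_j^0+\cN_j^1+\cN_j^2)$, where
\begin{gather*}
\cN_j^0=Q_j\cN(Q_{\le j}w_1,Q_{\le j}w_2),\qquad\cN_j^1=Q_{<j}\cN(Q_jw_1,Q_{\le j}w_2),\\
\cN_j^2=Q_{<j}\cN(Q_{<j}w_1,Q_jw_2).
\end{gather*}
We decompose $\cG$ in the same way. Let $\vt=2^{j/2}$. Below the top level, all three modulations are $O(\vt^2)$. The lowest spatial frequency then makes an angle $O(\vt)$ with the lines spanned by the other two. At the top level this is trivially true.

Split all three frequencies into boxes of size $1\times\vt^3$. A box for one of the two high frequencies interacts with $O(1)$ boxes for each of the other two. On such a triple, the components transverse to the common direction are $O(\vt)$. Thus $\cN$ equals $\vt$ times an expression of type $\cG$ there.

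By duality and Cauchy--Schwarz over boxes at fixed time, we may measure the output and one input in $L^2_x$, and the other input in $\ell^2_\cC L^\infty_x$. We put the term with the largest modulation in $L^2L^2$, and use \eqref{box} for one of the other inputs. This gives
\begin{equation}\label{table}
\begin{array}{c|ccc}
&\vt^{-1}\nrm{\cN_j^0}_{L^2L^2}&\nrm{\cN_j^1}_{L^1L^2}&\nrm{\cN_j^2}_{L^1L^2}\\[2pt]\hline
\text{low-high}&\vt^{1/2}&(\lambda\vt)^{1/2}&\vt^{1/2}\\
\text{high-high}&(\vt/\lambda)^{1/2}&(\vt/\lambda)^{1/2}&(\vt/\lambda)^{1/2}
\end{array}
\end{equation}
Using \eqref{box} for both inputs gives, in addition,
\begin{equation}\label{hh}
\nrm{\cN_j^0}_{L^1L^\infty}\ls\vt^2\quad\text{in the high-high case.}
\end{equation}
The pieces $\vt\cG_j^0$, $\vt\cG_j^1$, $\vt\cG_j^2$ obey the same bounds.

\begin{proof}[Proof of Proposition~\ref{p:null}]
The first two claims follow by summing \eqref{table}. For the third, the terms with $\vt\le\vt_0$ contribute $O((\lambda\vt_0)^{1/2})$. For $\vt>\vt_0$, all the modulation projections have mass $O((\lambda/\vt_0)^C)$. We estimate $\cN_j^0$ by $L^4L^4\times L^4L^4$, and $\cN_j^1$, $\cN_j^2$ by $L^pL^2\times L^{p'}L^\infty$. Each product contains a $\Str$ norm, so these terms contribute $O((\lambda/\vt_0)^C\varepsilon)$. Now optimize in $\vt_0$.
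\end{proof}

The $L^pL^2$ norm also improves the worst entry of \eqref{table}. In the low-high case, interpolating \eqref{box} with $\nrm{w_2}_{\infty;1,\vt}\ls1$ gives
\begin{equation}\label{pp}
\nrm{w_2}_{p';1,\vt}\ls\lambda^{1/p'}.
\end{equation}
If $\nrm{w_1}_{\uS}\le1$, this yields $\nrm{\cN_j^1}_{L^1L^2}\ls\vt^{-1}\lambda^{1/p'}$. Take the geometric mean with $(\lambda\vt)^{1/2}$, with weights $\frac14$ and $\frac34$. Setting $\gamma_0=\frac14(\frac12-\frac1{p'})>0$, we obtain
\begin{equation}\label{imp}
\sum_j\big(\nrm{\cN_j^1}_{L^1L^2}+\nrm{\cN_j^2}_{L^1L^2}\big)\ls\lambda^{\frac12-\gamma_0}.
\end{equation}

\subsection{Bilinear estimates for the resonant part}
\begin{proof}[Proof of Proposition~\ref{p:op}]
At the top level $\theta\approx1$, and there is nothing to prove. Otherwise, consider a mode $e^{i(\sigma t+\eta\cdot x)}$ of $B$, so that $\sigma=\pm|\eta|+O(2^j)$. In the interaction picture it acts on the frequency $\xi$ with time frequency $\sigma-|\xi+\eta|+|\xi|$. This is $O(2^j)$ only if $\angle(\xi,\pm\eta)\ls\theta$.

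We may thus replace $V[B]$ by $\sum_{\omega,\pm}V[P_\theta^\omega B]E^{\pm\omega}$, where $E^{\pm\omega}$ is the sharp projection to a sector of angle $C\theta$ about $\pm\omega$. The inputs of these operators are almost orthogonal, and so are their outputs. Hence the norm of the sum is controlled by the largest summand. On both the input and the output sector, $R_x=\pm\omega+O(\theta)$ in $\cL$. Since $B_x$ is divergence free, $\nrm{\omega\cdot P^\omega_\theta B_x}_{L^\infty}\ls\theta\nrm{P^\omega_\theta B_x}_{L^\infty}$. This gives the required bound at each time, and $\Pi_j$, $\Pi_{<j}$ are bounded on $L^q\cL$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:res}(1)--(3)]
Set $z_j(G)=2^{-2h}\theta^{-1}\nrm{Q_jG}_{1,\theta}$. On the range of $Q_jP^\omega_\theta$, the operator $2^{2h}\theta^2\Box^{-1}$ has the kernel bounds described in Section~\ref{s:not}. So Proposition~\ref{p:op} gives
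\[
\nrm{\cR_j\brk G}_{L^1\cL}\ls\theta z_j(G_0)+z_j(G_x).
\]
By Bernstein's inequality,
\begin{equation}\label{z}
z_j(G)\ls\theta^{1/2}\nrm G_{L^1L^2},
\end{equation}
and (1) follows.

For (3), normalize $h=0$ and use the decomposition of Section~\ref{ss:null}. The projection $Q_j$ sees the pieces with superscript $0$ only when $\vt\approx\theta$, and the others only when $\vt\gtrsim\theta$. By \eqref{hh}, \eqref{table} and \eqref{z}, we get $z_j(\cN)+\theta z_j(\cG)\ls\theta+\theta^{1/2}\lambda^{-1/2}$.

For (2), normalize $k_{\min}=0$, so that $2^h\approx\lambda$, and let the inputs have norm one. Let $G$ be $\cN$ or $\cG$. We claim that
\begin{equation}\label{two}
z_j(G)\ls(\lambda\theta)^{-\frac12},\qquad z_j(G)\ls\theta^{\frac12}\lambda^{\frac12-\gamma_0}.
\end{equation}
The geometric mean with weights $\frac12-\frac{\gamma_0}4$ and $\frac12+\frac{\gamma_0}4$ is $O((\theta/\lambda)^{\gamma_0/4})$, which proves (2).

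If $\theta\gtrsim\lambda^{-1}$, then each output sector of angle $\theta$ comes from $O(1)$ such sectors of $w_2$. So
\[
z_j(G)\ls\lambda^{-2}\theta^{-1}\nrm{w_1}_{L^2L^\infty}\nrm{w_2}_{2,\theta}\ls(\lambda\theta)^{-\frac12}.
\]
For smaller $\theta$, the first bound in \eqref{two} follows from the second.

For $\cG$, the second bound follows from \eqref{cubes} with $q=p$, together with \eqref{pp} and \eqref{z}. For $\cN$, it follows from the first bound when $\theta\gtrsim\lambda^{-1/2}$. In the remaining case $2^j\ll1$. The pieces $\cN^1$ and $\cN^2$ are then covered by \eqref{imp} and \eqref{z}, and only the pieces $\cN^0$ with $\vt\approx\lambda^{1/2}\theta$ contribute. There, an output sector of angle $\theta$ comes from $O(1)$ sectors of $w_2$ of angle $\theta$, and $O(1)$ sectors of $w_1$ of angle $\vt$. By \eqref{box}, the contribution to $z_j$ is
\[
\ls\lambda^{-2}\theta^{-1}\cdot\vt\cdot\vt^{\frac12}\cdot\lambda^{\frac32}\theta^{\frac12}\approx(\vt\theta)^{\frac12}.\qedhere
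\]
\end{proof}

\subsection{The trilinear estimate}
\begin{proof}[Proof of Proposition~\ref{p:res}(4)]
Normalize $h=0$, let the three norms be one, and set $\phi=\lambda^{-1/10}+2^{-k/10}$. By \eqref{null}, part (3) gives the bound $\theta^{1/2}$. It therefore suffices to prove the bound $\theta^{-C}\phi$ when $\phi\ll1$. In other words, \emph{we may lose powers of $\theta$ freely}. Up to such losses, the multiplier $G\mapsto B:=Q_j(\Delta^{-1}G_0,\Box^{-1}\bP G_x)$ is disposable.

\step{Step 1: Reductions} Decomposing into unit cubes gives $\nrm G_{L^2L^\infty}\ls\lambda^{-1/2}$. This takes care of $\Pi_{\ge0}u$, which is $O(1)$ in $L^2L^2$. Likewise,
\[
\nrm G_{L^1L^\infty}\ls\lambda^{-1}\nrm{w_1}_{2;1,1}\nrm{w_2}_{2;1,1},\qquad\nrm{w_n}_{2;1,1}\ls\min\{\lambda^{\frac12},\nrm{w_n}_{L^2L^2}\}.
\]
With an error $O(\lambda^{-1/4})$, we may thus localize $w_2$ to within $\lambda^{-1/2}$ of the upper cone, and $w_1$ to within $\lambda^{-1/2}$ of one of the two cones. If $w_1$ is near the upper cone, then $G$ has time frequency $\approx\lambda$, and $\Pi_{<j}$ annihilates its contribution. So $w_1$ is near the lower cone.

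On a unit cube $\cC$ with direction $\omega_\cC$, we have $R_x=\omega_\cC+O(\lambda^{-1})$ with a disposable error. We are reduced to
\[
G=\sum_\cC(1,\omega_\cC)\rho_\cC,\qquad\rho_\cC=2^{-k_1}\mathrm{Re}\,P_0[\tilde P_{-\cC}w_1,P_\cC w_2],\qquad\sum_\cC\nrm{\rho_\cC}_{L^1L^\infty}\ls1.
\]
The Fourier support of $\rho_\cC$ lies in $|\sigma-\omega_\cC\cdot\eta|\ls\lambda^{-1/2}$. Split $\Pi_{<0}u=\sum u^\omega$ into sectors of angle $\approx2^{-k/2}$. For each $\cC$, let $u^\parallel$ be the sum over $|\omega-\omega_\cC|\le\phi$, and $u^\perp$ the sum of the rest.

\step{Step 2: Parallel interactions} In $V[B]u^\parallel$ we may replace $R_x$ by $\omega_\cC$, with a relative error $O(\phi)$. What remains is the potential $\omega_\cC\cdot B_x-B_0$. It is obtained from $Q_j\rho_\cC$ by the multiplier
\[
\frac{1-(\omega_\cC\cdot\eta)^2/|\eta|^2}{\sigma^2-|\eta|^2}+\frac1{|\eta|^2}=\frac{(\sigma-\omega_\cC\cdot\eta)(\sigma+\omega_\cC\cdot\eta)}{|\eta|^2(\sigma^2-|\eta|^2)}.
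\]
This identity is all that we use of the cancellation found in \cite{MS}. The first factor in the numerator gains $\lambda^{-1/2}$ in $L^1L^\infty$, by Bernstein's inequality. We put $u^\parallel$ in $L^\infty L^2$ and sum in $\cC$.

\step{Step 3: Transversal interactions} The function $(\Pi_{<j}V[B])u^\perp$ is a Schwartz average over $|s|\ls\theta^{-2}$ of the functions $e^{is|D|}(V[B]u_s^\perp)(t-s)$, where $u_s(t)=e^{-is|D|}u(t+s)$. On the Fourier support of each $u^\omega$, the multiplier $u\mapsto u_s$ has mass $O(\brk s^C)$.

By the definition of $S^{ang}$ with angle $\lambda^{-3/4}$, we have $\sum_\cC\nrm{P_\cC w_2}_{PW_+}^2\ls1$, with plane wave directions $|\omega'-\omega_\cC|\ls\lambda^{-3/4}\ll\phi$. For such $\omega'$ and for $|\omega-\omega_\cC|>\phi$, the symbol of the tangential derivative $\partial_t-\omega'\cdot\partial_x$ has constant size $\gtrsim2^k\phi^2$ on the Fourier support of $u^\omega$. Inverting it gives
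\[
\nrm{u^\omega}_{L^\infty_{\omega'}L^2}\ls\phi^{-2}2^{-k}\nrm{u^\omega}_{NE}.
\]
The quantities $2^{-k}\nrm{u^\omega}_{NE}$ are square summable in $\omega$. Since $\cC$ is a unit cube, the products $P_\cC w_2\,u_s^\omega$ are almost orthogonal. Therefore
\[
\nrm{P_\cC w_2\,u^\perp_s}_{L^2L^2}\ls\brk s^C\phi^{-2}\nrm{P_\cC w_2}_{PW_+},
\]
uniformly under translations of either factor. Put $\tilde P_{-\cC}w_1$ in $L^2L^\infty$, and sum by Cauchy--Schwarz and \eqref{box}. The result is $\theta^{-C}\lambda^{-1/2}\phi^{-2}\le\theta^{-C}\phi$.
\end{proof}

\section{The paradifferential half-wave equation}\label{s:lin}

In the last two sections we prove Theorem~\ref{t:lin}. Implicit constants may depend on $K$.

\subsection{The renormalization operator}
Group the terms of $V^\flat$ by their time frequency:
\[
V^\flat=\sum_jV^{(j)},\qquad V^{(j)}=\Pi_jV[B^{(j)}],\qquad B^{(j)}=\sum_hB_{j,h}.
\]
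Write $\dot U=[\sL,U]$ for the time derivative in the interaction picture. Let $\Psi_j$ be the primitive of $V^{(j)}$ with time frequency $2^j$, so that $\dot\Psi_j=V^{(j)}$. Explicitly,
\begin{equation}\label{Psi}
\Psi_j(t)=\int\varphi(2^js)\,e^{is|D|}V[B^{(j)}(t-s)]e^{-is|D|}\,ds
\end{equation}
for a fixed real Schwartz function $\varphi$. Each $\Psi_j(t)$ is skew-adjoint. By \eqref{hyp},
\begin{equation}\label{size}
2^{-\frac j2}\nrm{V^{(j)}}_{L^2\cL}+2^{\frac j2}\nrm{\Psi_j}_{L^2\cL}\ls\tilde\beta_j,\qquad\nrm{\tilde\beta}_{\ell^2}\ls1.
\end{equation}
The renormalization operator is the finite product of unitary operators
\[
W=\cdots e^{\Psi_{j+1}}e^{\Psi_j}e^{\Psi_{j-1}}\cdots,
\]
with higher time frequencies on the left. We write $W_{>j}$ and $W_{<j}$ for the partial products.

\begin{lemma}\label{l:ode}
The operator $W$, its partial products and their inverses are bounded in $X$, also if any $\Psi_j$ is replaced by $r\Psi_j$ with $0\le r\le1$. The error $H=\dot WW^{-1}-V^\flat$ satisfies $\nrm H_{L^1\cL}\ls1$.
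\end{lemma}

\begin{proof}
We work in the interaction picture. By unitarity and \eqref{size},
\[
\nrm{W(\cdot+s)-W}_{L^2\cL}\le\sum_j\nrm{\Psi_j(\cdot+s)-\Psi_j}_{L^2\cL}\ls\sum_j\min(2^{-\frac j2},2^{\frac j2}|s|)\ls|s|^{\frac12}.
\]
The same holds for the other products. Next,
\[
\dot WW^{-1}=\sum_j\int_0^1U_{j,r}V^{(j)}U_{j,r}^{-1}\,dr,\qquad U_{j,r}=W_{>j}e^{r\Psi_j}.
\]
Since $\nrm{U_{j,r}-1}_\cL\le\sum_{j'\ge j}\nrm{\Psi_{j'}}_\cL$, we conclude that
\[
\nrm H_{L^1\cL}\ls\sum_{j\le j'}\nrm{V^{(j)}}_{L^2\cL}\nrm{\Psi_{j'}}_{L^2\cL}\ls\sum_{j\le j'}2^{\frac{j-j'}2}\tilde\beta_j\tilde\beta_{j'}\ls1.\qedhere
\]
\end{proof}

\subsection{Reduction to a mapping property}
The next proposition is proved in Section~\ref{s:map}.

\begin{proposition}\label{p:map}
We have $\nrm{\tilde P_0Wv}_{S^+}\ls\nrm v_\sharp$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:lin}]
Let $f\in N$ be an extension of $(\sL-V^\flat)u$. On $J$, the function $v=W^{-1}u$ solves
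\[
\sL v=W^{-1}f-\chi_JW^{-1}HWv.
\]
We extend $v$ to $\R$ by this equation. By \eqref{alg} and Lemma~\ref{l:ode}, $\nrm{W^{-1}f}_N\ls\nrm f_N$. Gronwall's inequality and \eqref{sup} then give $\nrm v_\sharp\ls\nrm{u(t_0)}_{L^2}+\nrm f_N$. Since $\tilde P_0Wv$ extends $u$, Proposition~\ref{p:map} completes the proof.
\end{proof}

\section{Mapping properties of the renormalization operator}\label{s:map}

We show that $W$ almost commutes with frequency localizations, and that it agrees with a pseudodifferential operator up to an error in $L^2\cL$. The $TT^*$ method of \cite{KST} then applies.

\subsection{Commutator bounds}
\begin{lemma}\label{l:com}
For any multiplier $n(D)$ with kernel $\check n$,
\begin{equation}\label{com1}
\nrm{[n(D),W]}_{L^2\cL}\ls\int|\check n(y)||y|^{\frac23}dy.
\end{equation}
If $\{P_\cC\}$ is a family of smooth cutoffs to boundedly overlapping boxes with sides $\gtrsim2^m$, then
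\begin{equation}\label{com2}
\sum_\cC\nrm{\Pi_{<m+C}[P_\cC,W]v}_{X_1^{1/2}}^2\ls\nrm v_X^2.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that an operator $U$ shifts frequencies by $O(2^h)$. Then $y\mapsto e^{iyD}Ue^{-iyD}$ is band-limited, and Bernstein's inequality gives
\begin{equation}\label{bern}
\nrm{[e^{iyD},U]}_\cL\ls\min(1,2^h|y|)\nrm U_\cL.
\end{equation}
We also have
\begin{equation}\label{leib}
[n(D),W]=\sum_j\int_0^1W_{>j}e^{r\Psi_j}[n(D),\Psi_j]e^{(1-r)\Psi_j}W_{<j}\,dr.
\end{equation}
Since $\Psi_j$ shifts frequencies by $O(2^{(1-\delta)j})$, the bound \eqref{com1} follows from
\[
\sum_{j<0}2^{-\frac j2}\big(2^{(1-\delta)j}|y|\big)^{\frac23}\ls|y|^{\frac23}.
\]

For \eqref{com2}, regard $\mathbb P=(P_\cC)$ as a map from $L^2$ to $\ell^2L^2$. If $h\le m$, then $[P_\cC,U]$ has norm $O(2^{h-m})\nrm U_\cL$ by \eqref{bern}, and it only sees frequencies in a fixed dilate of $\cC$. Thus in all cases $\nrm{[\mathbb P,U]}\ls\min(1,2^{h-m})\nrm U_\cL$. By \eqref{hyp}, and Bernstein's inequality in time,
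\[
2^{\frac j2}\nrm{[\mathbb P,\Psi_j]}_{L^2\cL}+\nrm{[\mathbb P,\Psi_j]}_X\ls\varepsilon_j:=\min(1,2^{\frac{j-m}8}).
\]
Take $n(D)=\mathbb P$ in \eqref{leib}, and apply the $j$th term to $v$. The result is $O(2^{-j/2}\varepsilon_j)\nrm v_X$ in $L^2L^2$ by unitarity. It is $O(\varepsilon_j)\nrm v_X$ in $X$ by \eqref{alg} and Lemma~\ref{l:ode}. Now \eqref{com2} follows from Minkowski's inequality and
\[
\sum_j\varepsilon_j\sum_{j'\le m+C}\min(1,2^{\frac{j'-j}2})\ls1.\qedhere
\]
\end{proof}

\subsection{Symbol and kernel bounds}
With $\omega=\xi/|\xi|$, the principal symbol of \eqref{Psi} is
\[
\psi_j(t,x,\omega)=\int\varphi(2^js)\,ad\big(\omega\cdot B_x^{(j)}-B_0^{(j)}\big)(t-s,x+s\omega)\,ds.
\]
This is an antisymmetric matrix. Let $O=\cdots e^{\psi_{j+1}}e^{\psi_j}\cdots$, and set $\cT=Op(O\zeta)$ in the left quantization. Here $\zeta(\xi)$ is a cutoff which is supported where $\chi=1$, and equals $1$ on the supports of all other frequency cutoffs below.

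Crude bounds suffice from now on. For a quantity attached to the index $j$, we write $\lessapprox$ if a loss of $2^{C\delta|j|}$ is allowed, with $C$ absolute. We take at most $50$ derivatives in $\xi$, and we fix $\delta$ so that all these losses are below $2^{|j|/10}$. By \eqref{hyp}, the function
\[
\alpha_j(t)=\int\brk{2^js}^{-2}\nrm{B^{(j)}(t-s)}_{L^\infty}\,ds
\]
satisfies $\nrm{\alpha_j}_{L^2}\lessapprox2^{-j/2}$ and $\nrm{\alpha_j}_{L^\infty}\lessapprox1$. In the formula for $\psi_j$, a derivative in $x$ costs $\lessapprox2^j$, and a derivative in $\omega$ costs $\lessapprox\brk{2^js}$. The derivative $\partial_t-\omega\cdot\partial_x$ can be moved onto $\varphi(2^js)$. Hence
\begin{equation}\label{psi}
|\partial_\omega^n\psi_j|+2^{-j}|\partial_\omega^n\nabla\psi_j|\lessapprox\alpha_j(t),\qquad|\partial^n_\omega O_{>j}|\lessapprox1.
\end{equation}
For two space-time points $z,z'$, let $\Gamma=O(z,\omega)O(z',\omega)^{-1}$ and $\Lambda=\brk{z-z'}$. Telescoping gives
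\[
\Gamma-1=\sum_jO_{>j}(z)\big(e^{\psi_j(z)}e^{-\psi_j(z')}-1\big)O_{>j}(z')^{-1}.
\]
By \eqref{psi}, the $j$th term and its $\omega$-derivatives are $\lessapprox\min(1,2^j\Lambda)$. As $\Gamma$ is orthogonal, we obtain
\begin{equation}\label{Gam}
|\partial_\omega^n\Gamma|\ls\Lambda^{n/2},\qquad0\le n\le50.
\end{equation}

\begin{lemma}\label{l:disp}
The operators $\cT(t)$ are uniformly bounded on $L^2$. If $\nrm v_\sharp\le1$, then:
\begin{enumerate}
\item $\cT v$ is bounded in $S_0^{str}$ and in $L_x^{10/3}L^2_t$.
\item If $v$ has frequency support in a $\mu\times\nu^3$ box, then $\nrm{\cT v}_{L^2L^\infty}\ls(\mu\nu)^{1/2}$. Also $\nrm{\cT v}_{PW_+}\ls\nu^{3/2}$, using only the directions of the box.
\item If the frequency support of $v$ lies at an angle $\approx\nu$ from $\omega_0$, then $\nrm{\cT v}_{L^\infty_{\omega_0}L^2}\ls\nu^{-1}$.
\end{enumerate}
The same holds for partial products, also with a factor $\psi_j$ replaced by $r\psi_j$, $0\le r\le1$.
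\end{lemma}

\begin{proof}
All these norms tolerate multiplication by bounded functions of $t$. By \eqref{sup} we may thus take $v=e^{it|D|}f$. In polar coordinates,
\[
\cT v=\int_{\mathbb S^3}O(t,x,\omega)f_\omega(t+\omega\cdot x)\,d\omega,\qquad\int\nrm{f_\omega}_{L^2(\R)}^2d\omega\ls\nrm f_{L^2}^2.
\]
The $PW_+$ bound follows by Cauchy--Schwarz, since $O$ is orthogonal.

For the other bounds we use $TT^*$. With $(s,y)=z-z'$, the kernel is
\[
\mathcal K=\int\Gamma(\omega)e^{i(s|\xi|+y\cdot\xi)}n(\xi)\,d\xi.
\]
Here $n$ is a bump function adapted to a radial interval of length $\mu$ and a cap $\Omega$ of radius $\nu$. Divide $\Omega$ into caps of radius $r=\min(\nu,\Lambda^{-1/2})$. By \eqref{Gam}, the amplitude is smooth on this scale. Since $r^2|y|\le1$, the weight
\[
w=1+\mu|s+y\cdot\omega|+r|y\wedge\omega|
\]
is essentially constant on each small cap. After rescaling to unit size, the phase $\Phi$ satisfies $1+|\partial\Phi|\approx w$, and all its derivatives are $O(w)$. Integration by parts gives
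\begin{equation}\label{K}
|\mathcal K|\ls\mu\int_\Omega w^{-40}\,d\omega.
\end{equation}

If $|y|\le|s|/2$, then $w\gtrsim\brk{\mu s}$. Otherwise $\Lambda\approx\brk y$, and the integral is $O(r^3)$. In both cases $|\mathcal K|\ls\mu\nu^3\brk{\nu^2s}^{-3/2}$. The integral of this in $s$ is $O(\mu\nu)$, which proves (2).

For $\mu=\nu=1$ we also have $||s|-|y||\ls w^2$, and so
\[
|\mathcal K|\ls\Lambda^{-\frac32}\brk{|s|-|y|}^{-10}.
\]
At $s=0$, Schur's test gives the $L^2$ bound. The Keel--Tao theorem \cite{KeT} derives all admissible $L^qL^r$ bounds from the $L^2$ bound and the decay $|\mathcal K|\ls\brk s^{-3/2}$. For $L_x^{10/3}L_t^2$ we use the Stein--Tomas argument, as \cite{OT2} does. Multiply $\mathcal K$ by the analytic family of distributions $|s|^{\mathsf z}$, normalized by Euler's Gamma function at $(\mathsf z+1)/2$. For $\mathrm{Re}\,\mathsf z=-1$, convolution with this family is bounded on $L^2_t$, so the resulting operator is bounded on $L^2L^2$. For $\mathrm{Re}\,\mathsf z=\frac32$, the kernel bound shows that it maps $L^1_xL^2_t$ to $L^\infty_xL^2_t$. Interpolation at $\mathsf z=0$ completes (1).

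For (3), take $\mu=1$ and $s=-y\cdot\omega_0$, with $\Omega$ at distance $\approx\nu$ from $\omega_0$. For $\omega\in\Omega$ we have $1-\omega\cdot\omega_0\approx\nu^2$, whence
\[
\nu^2|y|\ls\varrho:=\nu^2|y\cdot\omega|+\nu|y\wedge\omega|\ls|s+y\cdot\omega|+\nu|y\wedge\omega|.
\]
It follows that $r/\nu\gtrsim\brk\varrho^{-1/2}$ and $w\gtrsim\brk\varrho^{1/2}$. So \eqref{K} bounds $|\mathcal K|$ by a function of $y$ with integral $O(\nu^3\nu^{-5})$. Schur's test proves (3).
\end{proof}

\subsection{Comparison of $W$ with $\cT$}
\begin{lemma}\label{l:WT}
We have $\nrm{W\zeta(D)-\cT}_{L^2\cL}\ls1$.
\end{lemma}

\begin{proof}
Fix $t$. For a symbol $\fa$ supported in $|\xi|\approx1$, write $\fa(x,\xi)=\int\check\fa(x,y)e^{iy\xi}dy$ and $|\fa|_*=\sup_x\nrm{\fa(x,\cdot)}_{C^6}$. Then
\[
Op(\fa\fb)=\int\check\fa(x,y)Op(\fb)e^{iyD}dy,\qquad Op(\fa)Op(\fb)=\int\check\fa(x,y)e^{iyD}Op(\fb)\,dy.
\]
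Consequently
\begin{equation}\label{calc}
\nrm{Op(\fa\fb)}_\cL\ls|\fa|_*\nrm{Op(\fb)}_\cL,\quad\nrm{Op(\fa)Op(\fb)-Op(\fa\fb)}_\cL\ls|\fa|_*\nrm{Op(\partial_x\fb)}_\cL.
\end{equation}
Let $\fb_r=e^{r\psi_j}O_{<j}\zeta$. By Lemma~\ref{l:disp}, $\nrm{Op(\fb_r)}_\cL\ls1$. By \eqref{psi}, $\partial_x\fb_r=\sum_{j'\le j}\fa_{j'}O_{<j'}\zeta$ with $|\fa_{j'}|_*\lessapprox2^{j'}$. Hence $\nrm{Op(\partial_x\fb_r)}_\cL\lessapprox2^j$.

Let $\tilde\psi_j$ be the exact symbol of $\Psi_j$. A spatial mode $e^{i\eta\cdot x}$ of $B^{(j)}$ enters $\tilde\psi_j$ with the factor $e^{is(|\xi+\eta|-|\xi|)}$, and enters $\chi^2\psi_j$ with the factor $e^{is\omega\cdot\eta}$. The phases differ by $O(|s||\eta|^2)$ and the amplitudes by $O(|\eta|)$, where $|\eta|\lessapprox2^j$. The difference, together with its $\xi$-derivatives, is therefore a multiplier in $\eta$ of mass $\lessapprox2^j\brk{2^js}^C$. Thus $|\tilde\psi_j-\chi^2\psi_j|_*\lessapprox2^j\alpha_j(t)$, and \eqref{calc} gives
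\[
\nrm{\Psi_jOp(\fb_r)-Op(\psi_j\fb_r)}_\cL\lessapprox2^j\alpha_j(t).
\]
Differentiating $e^{(1-r)\Psi_j}Op(\fb_r)$ in $r$ and telescoping in $j$, we find
\[
W\zeta(D)-\cT=\sum_jW_{>j}\int_0^1e^{(1-r)\Psi_j}\big(\Psi_jOp(\fb_r)-Op(\psi_j\fb_r)\big)dr.
\]
The $j$th term is $\lessapprox2^{j/2}$ in $L^2\cL$, which is summable over $j<0$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:map}}
Let $\nrm v_\sharp\le1$ and $u=\tilde P_0Wv$.

\step{Step 1: The norms other than $S^{ang}$} The $X$ bound follows from \eqref{alg} and Lemma~\ref{l:ode}. It implies the modulation bound in $S$. By \eqref{com1} and Lemmas~\ref{l:disp} and \ref{l:WT}, the difference $u-\tilde P_0\cT v$ is bounded in $L^2L^2\cap L^\infty L^2$. The Strichartz and $L^{10/3}_xL^2_t$ bounds follow from Lemma~\ref{l:disp}(1) and Bernstein's inequality.

The function $\Pi_{\ge-C_*}u$ is bounded in $L^2L^2$, and $S^{ang}$ only sees modulations $O(1)$. So its contribution is controlled by \eqref{S0}. It remains to prove that
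\begin{equation}\label{ang}
\sum_\cC\nrm{P_\cC\Pi Wv}_{S[\cC]}^2\ls1.
\end{equation}
Here $\Pi$ is a smooth cutoff to $|\tau-|\xi||\ls2^m\ll1$. The boxes overlap boundedly and have widths $2^m\ls\nu\ls2^{m/2}$. In particular each $\tilde P_\cC\Pi$ is disposable.

\step{Step 2: A single box} We claim that if $v$ has frequency support in a dilate of $\cC$, then
\begin{equation}\label{one}
\nrm{\tilde P_\cC\Pi Wv}_{S[\cC]}\ls\nrm v_\sharp.
\end{equation}
By Lemma~\ref{l:WT}, $Wv=\cT v+v'$ with $\nrm{v'}_{L^2L^2}\ls1$. Hence $\nrm{\tilde P_\cC\Pi v'}_\sharp\ls1$. We apply Lemma~\ref{l:disp}(1),(2) to $v$, and, with $O=1$, to $\tilde P_\cC\Pi v'$. This gives all components of \eqref{one} except $NE$.

For $NE$, fix $\omega_0$. Bernstein's inequality in the variable $\omega_0\cdot x$ gives the trace bound
\begin{equation}\label{trace}
\nrm{\tilde P_0f}_{L^\infty_{\omega_0}L^2}\ls\nrm f_{L^2L^2}.
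\end{equation}
Since $\sL\Pi Wv$ is bounded in $L^2L^2$, we may replace $\partial_t$ by $i|D|$ in the tangential derivatives. After disposing of $\tilde P_\cC\Pi$, we must estimate $n(D)\tilde P_0Wv$, where $n(\xi)$ is $|\xi|-\omega_0\cdot\xi$ or a component of $\omega_0\wedge\xi$.

Split $n(D)\tilde P_0=\sum_\nu n_\nu(D)$ dyadically according to the angle $\nu$ between $\xi$ and $\omega_0$. The symbol $n_\nu$ is $O(\nu)$ and smooth on the scale $\nu$. By \eqref{com1} and Lemma~\ref{l:WT},
\[
n_\nu(D)Wv=\cT n_\nu(D)v+O_{L^2L^2}(\nu^{\frac13}).
\]
So Lemma~\ref{l:disp}(3) and \eqref{trace} give
\[
\nrm{n_\nu(D)Wv}_{L^\infty_{\omega_0}L^2}\ls\nrm{\nu^{-1}n_\nu(D)v}_\sharp+\nu^{\frac13}.
\]
The right side is square summable in $\nu$, by \eqref{sup} and Minkowski's inequality in $N$. For small $\nu$, the function on the left has frequency $\approx\nu$ in the spatial directions orthogonal to $\omega_0$. These directions are tangent to the hyperplanes, so the traces are almost orthogonal. This proves \eqref{one}. The argument also applies when $W=1$.

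\step{Step 3: Summation} Write
\[
P_\cC\Pi Wv=\tilde P_\cC\Pi WP_\cC v+\tilde P_\cC\Pi[P_\cC,W]v.
\]
For the first term we use \eqref{one} and $\sum_\cC\nrm{P_\cC v}_\sharp^2\ls1$. By \eqref{com2}, the second terms are square summable in $X_1^{1/2}$, hence in $\nrm\cdot_\sharp$. We apply \eqref{one} to them, with $W=1$ and slightly larger cutoffs. This proves \eqref{ang}, and with it Proposition~\ref{p:map}. \qed

\begin{thebibliography}{99}
\bibitem{DR} F.~Da Lio and T.~Rivi\`ere, \emph{Sub-criticality of non-local Schr\"odinger systems with antisymmetric potentials and applications to half-harmonic maps}, Adv. Math. \textbf{227} (2011).
\bibitem{KeT} M.~Keel and T.~Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. \textbf{120} (1998).
\bibitem{KM} S.~Klainerman and M.~Machedon, \emph{Finite energy solutions of the Yang--Mills equations in $\R^{3+1}$}, Ann. of Math. \textbf{142} (1995).
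\bibitem{KlT} S.~Klainerman and D.~Tataru, \emph{On the optimal local regularity for Yang--Mills equations in $\R^{4+1}$}, J. Amer. Math. Soc. \textbf{12} (1999).
\bibitem{KL} J.~Krieger and J.~L\"uhrmann, \emph{Concentration compactness for the critical Maxwell--Klein--Gordon equation}, Ann. PDE \textbf{1} (2015).
\bibitem{KSch} J.~Krieger and W.~Schlag, \emph{Concentration compactness for critical wave maps}, EMS Monographs in Mathematics, 2012.
\bibitem{KS} J.~Krieger and J.~Sterbenz, \emph{Global regularity for the Yang--Mills equations on high dimensional Minkowski space}, Mem. Amer. Math. Soc. \textbf{223} (2013).
\bibitem{KST} J.~Krieger, J.~Sterbenz and D.~Tataru, \emph{Global well-posedness for the Maxwell--Klein--Gordon equation in $4+1$ dimensions: small energy}, Duke Math. J. \textbf{164} (2015).
\bibitem{KT} J.~Krieger and D.~Tataru, \emph{Global well-posedness for the Yang--Mills equation in $4+1$ dimensions. Small energy}, Ann. of Math. \textbf{185} (2017).
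\bibitem{MS} M.~Machedon and J.~Sterbenz, \emph{Almost optimal local well-posedness for the $(3+1)$-dimensional Maxwell--Klein--Gordon equations}, J. Amer. Math. Soc. \textbf{17} (2004).
\bibitem{OT} S.-J.~Oh and D.~Tataru, \emph{Energy dispersed solutions for the $(4+1)$-dimensional Maxwell--Klein--Gordon equation}, Amer. J. Math. \textbf{140} (2018).
\bibitem{OT1} S.-J.~Oh and D.~Tataru, \emph{The Yang--Mills heat flow and the caloric gauge}, Ast\'erisque \textbf{436} (2022); arXiv:1709.08599.
\bibitem{OT2} S.-J.~Oh and D.~Tataru, \emph{The hyperbolic Yang--Mills equation in the caloric gauge: local well-posedness and control of energy-dispersed solutions}, Pure Appl. Anal. \textbf{2} (2020), 233--384; arXiv:1709.09332.
\bibitem{RT} I.~Rodnianski and T.~Tao, \emph{Global regularity for the Maxwell--Klein--Gordon equation with small critical Sobolev norm in high dimensions}, Comm. Math. Phys. \textbf{251} (2004).
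\bibitem{ST} J.~Sterbenz and D.~Tataru, \emph{Energy dispersed large data wave maps in $2+1$ dimensions}, Comm. Math. Phys. \textbf{298} (2010).
\bibitem{Tao} T.~Tao, \emph{Global regularity of wave maps II. Small energy in two dimensions}, Comm. Math. Phys. \textbf{224} (2001).
\bibitem{Tat} D.~Tataru, \emph{On global existence and scattering for the wave maps equation}, Amer. J. Math. \textbf{123} (2001).
\end{thebibliography}
\end{document}
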